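\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Uniqueness of bubbling solutions]{A short proof of the uniqueness of bubbling solutions at non-quantized singular sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular mean field equations, bubbling solutions, local uniqueness, Pohozaev identities}

\begin{abstract}
Wu and Zhang proved, under non-degeneracy conditions, that solutions of a mean field equation which blow up at non-quantized singular sources are determined by their parameter and their blowup set. We give a short proof. From blowup analysis it takes only the classical approximation by a standard bubble with bounded error, and it uses no refined expansion. Singular and regular blowup points are treated together. The proof needs neither the vanishing gradient condition of Wu and Zhang nor their upper bound on the strength of the sources, so it also gives the later extension by Bartolucci, Yang and Zhang.
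\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the local uniqueness of bubbling solutions of
\begin{equation}\label{main}
\Delta_g v+\rho\Big(\frac{he^v}{\int_M he^v\dd\mu}-1\Big)=4\pi\sum_{i=1}^N\alpha(q_i)(\delta_{q_i}-1)\quad\text{in }M,\qquad \int_Mv\dd\mu=0 .
\end{equation}
Here $(M,g)$ is a compact Riemann surface of area $1$ and Gaussian curvature $K$, $h\in C^2(M)$ is positive, $\rho>0$, and the sources $q_1,\dots,q_N$ are distinct points with weights $\alpha(q_i)>-1$. We put $\alpha=0$ at all other points. The second condition in \eqref{main} only fixes the additive constant. The equation governs conical metrics \cite{troy91}, the statistical mechanics of point vortices \cite{clmp} and self-dual vortices in gauge theory \cite{taran}.

Lin and Yan \cite{lin-yan} introduced the method of proving uniqueness of bubbling solutions by applying Pohozaev identities to the normalized difference of two of them. Bartolucci, Jevnikar, Lee and Yang \cite{bjly} used it for \eqref{main} when no blowup point is a source. Blowup at sources of positive non-integer weight was treated by Wu and Zhang \cite{wu-zhang} and, for one bubble in a planar domain, in \cite{bjly2}. The proof in \cite{wu-zhang} rests on the second order expansions of \cite{zhang,chen-lin} and on an iterated Fourier analysis of the difference. Bartolucci, Yang and Zhang \cite{byz} removed two hypotheses of \cite{wu-zhang} by means of fourth order expansions and a bootstrap argument. Recently Wu and Zou \cite{wu-zou} sharpened those expansions to simplify the complementary case, in which no blowup point has positive weight. That case is not considered here.

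\smallskip

Let $G$ be the Green's function, $-\Delta_gG(\cdot,p)=\delta_p-1$, $\int_MG(\cdot,p)\dd\mu=0$, with regular part $R(x,p)=G(x,p)+\frac1{2\pi}\log\operatorname{dist}(x,p)$. Set
\[
H=h\,e^{-4\pi\sum_i\alpha(q_i)G(\cdot,q_i)},\qquad
u=v+4\pi\sum_i\alpha(q_i)G(\cdot,q_i)+c,\qquad c=\log\frac{\rho}{\int_Mhe^v\dd\mu}.
\]
Then $-\Delta_gu=He^u-\rho$, and
\begin{equation}\label{green}
u(x)=c+\int_MG(x,y)H(y)e^{u(y)}\dd\mu(y),\qquad \int_MHe^u\dd\mu=\rho .
\end{equation}
Solutions $v_k$ with bounded parameters $\rho_k$ form a \emph{bubbling sequence} with blowup set $P=\{p_1,\dots,p_m\}$ if the corresponding $u_k$ are uniformly bounded above on compact subsets of $M\setminus P$, while their supremum over each neighborhood of each $p_j$ tends to $+\infty$.

Write $\alpha_j=\alpha(p_j)$ and $\beta_j=1+\alpha_j$. We assume throughout that, for some $1\le t\le\tau\le m$,
\begin{equation}\label{weights}
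\begin{gathered}
\alpha_j\notin\mathbb Z\quad(j\le\tau),\qquad \alpha_j=0\quad(j>\tau),\\
\alpha_1=\dots=\alpha_t>0,\qquad \alpha_j<\alpha_1\quad(j>t).
\end{gathered}
\end{equation}
Let $\rho_*=8\pi\sum_j\beta_j$, $N^*=4\pi\sum_i\alpha(q_i)$ and $h_j(p_j)=\lim_{x\to p_j}H(x)\operatorname{dist}(x,p_j)^{-2\alpha_j}$. The hypotheses involve the quantities
\begin{align}
G_j^*(x)&=8\pi\beta_jR(x,p_j)+8\pi\sum_{l\ne j}\beta_lG(x,p_l),\notag\\
\kappa_j&=\Delta_g\log h(p_j)+\rho_*-N^*-2K(p_j),\notag\\
L(\mathbf p)&=\sum_{j=1}^t\kappa_j\big(h_j(p_j)e^{G_j^*(p_j)}\big)^{1/\beta_1}.\label{L}
\end{align}
We begin with the case in which every blowup point is a source.

\begin{thm}\label{thm1}
Let $v_k^{(1)}$, $v_k^{(2)}$ be bubbling sequences for \eqref{main} with the same parameters $\rho_k$ and the same blowup set, satisfying \eqref{weights} with $\tau=m$. If $L(\mathbf p)\ne0$, then $v_k^{(1)}=v_k^{(2)}$ for all large $k$.
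\end{thm}

If $\tau<m$, the regular blowup points form a critical point of
\begin{equation}\label{f}
\begin{split}
f^*(x_{\tau+1},\dots,x_m)={}&\sum_{j>\tau}\Big[\log H(x_j)+4\pi R(x_j,x_j)+8\pi\sum_{i\le\tau}\beta_iG(x_j,p_i)\Big]\\
&+4\pi\sum_{j,l>\tau,\ l\ne j}G(x_j,x_l).
\end{split}
\end{equation}

\begin{thm}\label{thm2}
The conclusion of Theorem \ref{thm1} also holds for $\tau<m$, provided that $L(\mathbf p)\ne0$ and $\det D^2f^*(p_{\tau+1},\dots,p_m)\ne0$.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{wu-zhang} with fewer hypotheses. There one also assumes that all $\alpha_j\ge0$, that $\nabla(\log h_j+G_j^*)(p_j)=0$ for $j\le t$ (the condition $D(\mathbf p)=0$), and in the second theorem that $\alpha_1<1$. In the present generality the results are due to \cite{byz}. Only the proof is new.

\begin{rem}
In \cite{wu-zhang}, $f^*$ is printed without the terms coming from the sources, that is, with $h$ for $H$ and without the sum over $i\le\tau$. It has to be read as \eqref{f}. This is the function that is critical at $(p_{\tau+1},\dots,p_m)$, and its Hessian is the matrix inverted in \cite[Section 6]{wu-zhang}.
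\end{rem}

We keep the contradiction scheme of \cite{lin-yan,bjly,wu-zhang}. Let $\ep$ be the width of the bubble at $p_1$. Three observations replace the refined expansions.
\begin{enumerate}
\item At a source, a holomorphic change of coordinate $x=w+sw^2$ makes the gradient in $D(\mathbf p)$ vanish. Errors of size $o(\ep)$ in first moments then become harmless, and dominated convergence gives that accuracy.
\item Written for the measure $He^u\dd\mu$, the Pohozaev identities contain no derivative of $u$ on the boundary, and the limiting Dirac masses satisfy them too. So one comparison estimate, Proposition \ref{compare}, gives both the expansion of $\rho_k-\rho_*$ and its counterpart for the difference of two solutions.
\item At regular points we translate the two bubbles to a common centre, and we include the translation, divided by $\ep$, in the norm of the difference. We therefore need not know beforehand that these much narrower bubbles overlap.
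\end{enumerate}
The substitution in (1) is the first step towards the classical normal form of a flat conical metric \cite{troy86}. The identities in (2) come from symmetrizing the Green's kernel, a known device, used for mean field equations by Ohtsuka and Suzuki \cite{os}.

\smallskip

The argument also covers the Dirichlet problem
\begin{equation}\label{dirichlet}
\Delta v+\rho\frac{he^v}{\int_\Omega he^v\dd x}=4\pi\sum_{i=1}^N\alpha(q_i)\delta_{q_i}\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^2$ is a bounded $C^2$ domain, $q_i\in\Omega$, and $h\in C^2(\overline\Omega)$ is positive. Bubbling sequences with $P\subset\Omega$, and the quantities $L_\Omega(\mathbf p)$ and $f^*_\Omega$, are defined as above, with $\overline\Omega$ for $M$, the Dirichlet Green's function $G_\Omega$ for $G$, and $\kappa_j=\Delta\log h(p_j)$. This $\kappa_j$ agrees with \cite{bjly2,byz}. The additional term $-N^*$ printed in \cite{wu-zhang} does not occur, since $G_\Omega$ is harmonic off its pole. For the absence of blowup on $\partial\Omega$, see \cite{ma-wei}.

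\begin{thm}\label{thm3}
Theorems \ref{thm1} and \ref{thm2} hold for \eqref{dirichlet}, with $L_\Omega$, $f^*_\Omega$ in place of $L$, $f^*$.
\end{thm}

Section \ref{prelim} states the one result on blowup that we quote, and fixes the coordinates. Section \ref{poho} proves the Pohozaev identities and the comparison estimate. Section \ref{diff} finds the local limits of the difference of two solutions, and Section \ref{proofs} proves the theorems.

\section{Preliminary estimates}\label{prelim}

We omit the index $k$. Limits and the symbols $o$, $O$ refer to $k\to\infty$, constants $C$ do not depend on $k$, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$.

Near $p_j$ take a conformal coordinate $x$ centred at $p_j$, with $g=e^{\phi_j}|\mathrm dx|^2$ and $\phi_j(0)=0$. We do \emph{not} require $\nabla\phi_j(0)=0$. Write $H\dd\mu=|x|^{2\alpha_j}H_j(x)\dd x$, so that $H_j$ is positive and $C^2$. Let $r>0$ be so small that the discs $\{|x|\le4r\}$ are disjoint and contain no source except possibly their centres. Put
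\[
B_j=\{|x|<r\},\qquad 2B_j=\{|x|<2r\},\qquad M_0=M\setminus\textstyle\bigcup_jB_j .
\]
Given a bubbling sequence, let $a_j=0$ for $j\le\tau$, and let $a_j$ be a maximum point of $u$ in $\overline B_j$ for $j>\tau$. Define $\lambda_j$ and $\ep_j$ by
\[
\lambda_j=u(a_j),\qquad H_j(a_j)e^{\lambda_j}=8\beta_j^2\ep_j^{-2\beta_j},
\]
and set $\ep=\ep_1$, $\beta=\beta_1>1$.

\begin{thmA}[\cite{li,bt02,bclt,bt17}]\label{thmA}
For a bubbling sequence satisfying \eqref{weights} one has $a_j\to0$, $\lambda_j\to\infty$ and $|\lambda_i-\lambda_j|\le C$, and $u+\lambda_1$ is uniformly bounded on compact subsets of $M\setminus P$. Moreover
\[
\big|u(a_j+\ep_jy)-\lambda_j+2\log(1+|y|^{2\beta_j})\big|\le C\qquad\text{for }|y|\le r/\ep_j,
\]
and the left side tends to $0$ locally uniformly in $y\in\R^2$.
\end{thmA}

The bound is due to \cite{li} for $\alpha_j=0$, to \cite{bclt} for $\alpha_j>0$ and to \cite{bt17} for $\alpha_j<0$. The last assertion follows from it by the classification of entire solutions \cite{chen-li,pt}.

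\subsection{The choice of coordinates}

The function $R_j(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$ is smooth in the $j$th chart, and $R_j(x,x)=R(x,x)-\frac1{4\pi}\phi_j(x)$. Let
\[
\psi_j^*(x)=\log H_j(x)+8\pi\beta_jR_j(x,0)+8\pi\sum_{l\ne j}\beta_lG(x,p_l).
\]
Since $\phi_j(0)=0$, $\Delta\phi_j=-2Ke^{\phi_j}$, and $\Delta_gG=1$ off the pole,
\begin{equation}\label{psi0}
e^{\psi_j^*(0)}=h_j(p_j)e^{G_j^*(p_j)},\qquad \Delta\psi_j^*(0)=\kappa_j .
\end{equation}

\begin{lem}\label{coord}
For $j\le\tau$ the coordinate can be chosen so that $\nabla\psi_j^*(0)=0$.
\end{lem}

\begin{proof}
The measure
\[
He^{8\pi\sum_l\beta_lG(\cdot,p_l)}\dd\mu=|x|^{-2\alpha_j-4}e^{\psi_j^*(x)}\dd x
\]
does not depend on the coordinate. Hence the substitution $x=w+sw^2$, $s\in\mathbb C$, which preserves $\phi_j(0)=0$, replaces $\psi_j^*$ by
\begin{multline*}
\psi_j^*(w+sw^2)-(2\alpha_j+4)\log|1+sw|+2\log|1+2sw|\\
=\psi_j^*(w)-2\alpha_j\operatorname{Re}(sw)+O(|w|^2).
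\end{multline*}
As $\alpha_j\ne0$, a suitable $s$ cancels the linear term.
\end{proof}

These coordinates depend neither on $k$ nor on the sequence. We use them from now on.

\subsection{The recentred measure}

Fix a smooth function $\chi$ with $\chi=1$ on $\{|x|\le2r\}$ and support in $\{|x|<3r\}$. For small $a=(a_j)_{j>\tau}$, let $\Phi_a$ be the diffeomorphism of $M$ that equals $x+\chi(x)a_j$ in the chart at $p_j$, $j>\tau$, and is the identity elsewhere. If $\tau=m$ there is no parameter $a$, and $\Phi_a$ is the identity. Define
\[
U=u\circ\Phi_a,\qquad \sigma=\Phi_a^*(He^u\dd\mu),\qquad \sigma_*=8\pi\sum_j\beta_j\delta_{p_j}.
\]
Then \eqref{green} becomes
\begin{equation}\label{green2}
U(x)=c+\int_MG(\Phi_ax,\Phi_ay)\dd\sigma(y),\qquad\sigma(M)=\rho .
\end{equation}

In a chart we use the same letter for a measure and for its density with respect to $\mathrm dx$. If $\nu$ has a density on $B_j\setminus\{0\}$, we write $\hat\nu_j(y)=\ep_j^2\nu(\ep_jy)$ for $0<|y|<r/\ep_j$, and $\hat\nu_j=0$ otherwise. Let
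\[
V_j(y)=\frac{8\beta_j^2|y|^{2\alpha_j}}{(1+|y|^{2\beta_j})^2},\qquad Z_j(y)=\frac{1-|y|^{2\beta_j}}{1+|y|^{2\beta_j}} .
\]
We fix $p>1$ such that $H\in L^p(M)$ and all $V_j\in L^p(\R^2)$. Theorem \ref{thmA} says that
\begin{equation}\label{basic}
\begin{gathered}
\hat\sigma_j\asymp V_j\ \text{ on }\{0<|y|<r/\ep_j\},\qquad \hat\sigma_j\to V_j\ \text{ in }C_{\rm loc}(\R^2\setminus\{0\}),\\
\sigma\asymp\ep^{2\beta}H\dd\mu\ \text{ on }M_0,\qquad \ep_j^{\beta_j}\asymp\ep^\beta .
\end{gathered}
\end{equation}
Since $\int V_j=8\pi\beta_j$, it follows that $\sigma\rightharpoonup\sigma_*$. Also, for $n=1,2$,
\begin{equation}\label{moments}
\int_{B_j}|x|^n\dd\sigma=O(\ep^n)\quad(j\le t),\qquad \int_{B_j}|x|^n\dd\sigma=o(\ep^n)\quad(j>t).
\end{equation}
Indeed, $|y|^sV_j$ is integrable for $0\le s<2\beta_j$, which settles $j\le t$. For $j>t$ choose $s$ with $2\beta_j/\beta<s<\min\{2,2\beta_j\}$. Then $\int_{B_j}|x|^2\dd\sigma\le C\ep_j^s=o(\ep^2)$, and the Cauchy--Schwarz inequality gives the case $n=1$.

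\subsection{The linearized equation}

Let $I=\int_{\R^2}|y|^2V_1\dd y\in(0,\infty)$. The measure $V_j\dd y$ is invariant under $y\mapsto y/|y|^2$, and $\operatorname{div}(yV_j)=2\beta_jV_jZ_j$. Therefore
\begin{equation}\label{integrals}
\int_{\R^2}V_j\log|y|=0,\qquad\int_{\R^2}V_jZ_j\log|y|=-4\pi,\qquad\int_{\R^2}|y|^2V_1Z_1=-\frac I\beta .
\end{equation}
The next fact is well known \cite{chen-lin02,chen-lin}. We recall its proof.

\begin{lem}\label{kernel}
Let $\xi$ be a bounded solution of $\Delta\xi+V_j\xi=0$ in $\R^2$, with $\nabla\xi(0)=0$ if $j>\tau$. Then $\xi$ is a multiple of $Z_j$.
\end{lem}

\begin{proof}
An angular Fourier coefficient of $\xi$ of order $n\ge0$ is a bounded solution of $F''+F'/s+(V_j-n^2/s^2)F=0$, where $s=|y|$. One solution is $F_n=s^n(n+\beta_jZ_j)$. The second solution $F_n\int s^{-1}F_n^{-2}\dd s$ is unbounded at $0$, so the coefficient is a multiple of $F_n$. At infinity $F_n=(n-\beta_j+o(1))s^n$, which is unbounded unless $n=0$ or $n=\beta_j$. By \eqref{weights} the latter means $j>\tau$ and $n=1$. Then $F_1'(0)\ne0$, and $\nabla\xi(0)=0$ excludes this mode.
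\end{proof}

\section{Estimates from the Pohozaev identities}\label{poho}

From here on we assume the hypotheses of Theorem \ref{thm1} or Theorem \ref{thm2}. For $x\in\overline B_j$, $y\in M$ and a measure $\omega$, put
\begin{align*}
\Gamma_j(a;x,y)&=G(\Phi_ax,\Phi_ay)+\tfrac1{2\pi}\mathbf 1_{B_j}(y)\log|x-y|,\\
\Psi_j(a,\omega;x)&=\log H_j(a_j+x)+\int_M\Gamma_j(a;x,y)\dd\omega(y).
\end{align*}
Since $\Phi_a$ is a translation on $2B_j$,
\begin{equation}\label{split}
G(\Phi_ax,\Phi_ay)=-\tfrac1{2\pi}\log|x-y|+R_j(a_j+x,a_j+y)\qquad(x,y\in2B_j).
\end{equation}
The singular part does not depend on $a$. So, for small $a$ and $x\in\overline B_j$:
\begin{itemize}
\item[($\Gamma$1)] for $y$ in any $B_l$, $\Gamma_j$ is smooth in $(a,x,y)$ with bounded derivatives;
\item[($\Gamma$2)] $\int_{M_0}(|\Gamma_j|+|\nabla_x\Gamma_j|)H(y)\dd\mu(y)\le C$;
\item[($\Gamma$3)] $\partial_a\nabla_x\Gamma_j$ is continuous in $(a,x,y)$, with $y$ ranging over all of $M$.
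\end{itemize}
Let $\psi_j=\Psi_j(a,\sigma;\cdot)$, and note that $\psi_j^*=\Psi_j(0,\sigma_*;\cdot)$. By ($\Gamma$1), ($\Gamma$2) and \eqref{basic}, $\psi_j\to\psi_j^*$ in $C^1(\overline B_j)$. By \eqref{green2},
\begin{equation}\label{local}
\log\frac{\sigma(x)}{|x|^{2\alpha_j}}=c+\psi_j(x)-\frac1{2\pi}\int_{B_j}\log|x-y|\dd\sigma(y)\qquad\text{in }B_j .
\end{equation}

\begin{lem}\label{identities}
Let $m_j=\sigma(B_j)$. Then
\begin{align}
\frac{m_j(m_j-8\pi\beta_j)}{4\pi}&=\int_{B_j}x\cdot\nabla\psi_j\dd\sigma-r\int_{\partial B_j}\sigma\dd s&&(1\le j\le m),\label{dil}\\
\int_{B_j}\nabla\psi_j\dd\sigma&=\frac1r\int_{\partial B_j}x\,\sigma\dd s&&(j>\tau).\label{trans}
\end{align}
\end{lem}

\begin{proof}
Differentiating \eqref{local} gives
\[
\operatorname{div}(x\sigma)=\sigma\Big(2\beta_j+x\cdot\nabla\psi_j-\frac1{2\pi}\int_{B_j}\frac{x\cdot(x-y)}{|x-y|^2}\dd\sigma(y)\Big).
\]
Integrate over $B_j$. There is no flux at $0$, because $|x|^2\sigma(x)\to0$ there. The double integral converges absolutely, because $|x|\sigma$ and $\int_{B_j}|x-y|^{-1}\dd\sigma(y)$ lie in $L^2(B_j)$. It equals $m_j^2/2$, since its kernel and the kernel with $x,y$ exchanged add up to $1$. This proves \eqref{dil}. For \eqref{trans}, integrate $\nabla\sigma$ instead. The kernel $(x-y)/|x-y|^2$ is antisymmetric, so the double integral vanishes.
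\end{proof}

In the limit, \eqref{trans} gives $\nabla\psi_j^*(0)=0$ for $j>\tau$. Together with Lemma \ref{coord},
\begin{equation}\label{critical}
\nabla\psi_j^*(0)=0\qquad\text{for every }j .
\end{equation}
In particular \emph{the pair $(0,\sigma_*)$ also satisfies \eqref{dil} and \eqref{trans}}, with zero boundary terms.

For $j>\tau$ we have $\log H(x)+4\pi R(x,x)=\log H_j(x)+4\pi R_j(x,x)$, and hence $\nabla_x\Psi_j(a,\sigma_*;0)=\nabla_{a_j}f^*(a)$. Thus $a=0$ is a critical point of $f^*$, and the matrices $Q_j(x)=\partial_a\nabla_x\Psi_j(0,\sigma_*;x)$ satisfy
\begin{equation}\label{hessian}
\big(Q_j(0)\big)_{j>\tau}=D^2f^*(p_{\tau+1},\dots,p_m).
\end{equation}

The following estimate is the core of the proof.

\begin{prop}\label{compare}
Let $(\tilde a,\tilde\sigma)$ be either $(0,\sigma_*)$ or the pair associated with a second bubbling sequence with blowup set $P$. Let $\tilde\psi_j=\Psi_j(\tilde a,\tilde\sigma;\cdot)$ and $\nu=(\sigma-\tilde\sigma)/\delta$, where $\delta>0$ may depend on $k$. Suppose that
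\begin{itemize}
\item[(i)] $|\nu|(M)\le C$, and $|\nu|\le C\sigma$ on $M\setminus P$;
\item[(ii)] for $j\le t$, $\hat\nu_j$ converges pointwise on $\R^2\setminus\{0\}$ to a radial function $w_j$;
\item[(iii)] $\|\nabla(\tilde\psi_j-\psi_j^*)\|_{L^\infty(B_j)}=o(\ep)$ for every $j$.
\end{itemize}
Then, for every $j$,
\begin{equation}\label{concl1}
|a-\tilde a|+\|\nabla(\psi_j-\tilde\psi_j)\|_{L^\infty(B_j)}=o(\ep\delta),\qquad\nu(B_j)=O(\ep^2),
\end{equation}
and
\begin{equation}\label{concl2}
\nu(M)=\frac1{4\beta}\sum_{j=1}^t\kappa_j\ep_j^2\int_{\R^2}|y|^2w_j\dd y+o(\ep^2).
\end{equation}
\end{prop}

\begin{proof}
Put $\zeta=(a-\tilde a)/\delta$, $\eta_j=(\psi_j-\tilde\psi_j)/\delta$ and $A=\sum_j|\nu(B_j)|$.

\textbf{Step 1. Moments.} By (i), the bounds \eqref{moments} hold for $|\nu|$. We claim that
\begin{equation}\label{numoments}
\int_{B_j}x\dd\nu=o(\ep),\qquad
\int_{B_j}x\cdot\nabla\psi_j^*\dd\nu=\frac{\kappa_j}2\,\ep_j^2\int_{\R^2}|y|^2w_j\dd y+o(\ep^2),
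\end{equation}
where the term with $w_j$ is omitted for $j>t$. By \eqref{critical}, $|x\cdot\nabla\psi_j^*|\le C|x|^2$, so for $j>t$ the claim follows from \eqref{moments}. For $j\le t$ substitute $x=\ep_jy$. Since $|\hat\nu_j|\le CV_1$, dominated convergence shows that the two integrals, divided by $\ep_j$ and $\ep_j^2$ respectively, tend to $\int yw_j$ and $\int\langle D^2\psi_j^*(0)y,y\rangle w_j$. As $w_j$ is radial, these equal $0$ and $\frac12\Delta\psi_j^*(0)\int|y|^2w_j$. Now use \eqref{psi0}.

\textbf{Step 2. Potentials.} Write
\[
\nabla\eta_j(x)=\frac{\nabla_x\Psi_j(a,\sigma;x)-\nabla_x\Psi_j(\tilde a,\sigma;x)}\delta+\int_M\nabla_x\Gamma_j(\tilde a;x,y)\dd\nu(y).
\]
Since $a,\tilde a\to0$ and $\sigma\rightharpoonup\sigma_*$, ($\Gamma$3) shows that the first term is $Q_j(x)\zeta+o(|\zeta|)$. In the second term, $M_0$ contributes $O(\ep^{2\beta})$ by ($\Gamma$2). By ($\Gamma$1) and Taylor's formula in $y$, the disc $B_l$ contributes at most
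\[
C\Big(|\nu(B_l)|+\Big|\int_{B_l}y\dd\nu\Big|+\int_{B_l}|y|^2\dd|\nu|\Big)\le CA+o(\ep).
\]
Hence, uniformly in $B_j$,
\begin{equation}\label{eta}
\nabla\eta_j=Q_j\zeta+o(|\zeta|)+O(A)+o(\ep).
\end{equation}

\textbf{Step 3. Translations.} For $j>\tau$, subtract the identities \eqref{trans} for the two pairs:
\[
\int_{B_j}\nabla\eta_j\dd\sigma+\int_{B_j}\nabla\tilde\psi_j\dd\nu=O(\ep^{2\beta}).
\]
By (iii) and \eqref{critical}, $|\nabla\tilde\psi_j|\le C|x|+o(\ep)$. So the second integral is $o(\ep)$, by (i) and \eqref{moments} with $j>t$. Inserting \eqref{eta} in the first, we get $8\pi Q_j(0)\zeta=o(|\zeta|)+O(A)+o(\ep)$. The matrix \eqref{hessian} is invertible, so $|\zeta|\le CA+o(\ep)$. Thus \eqref{eta} gives, for every $j$,
\begin{equation}\label{zeta}
|\zeta|+\|\nabla\eta_j\|_{L^\infty(B_j)}\le CA+o(\ep).
\end{equation}
If $\tau=m$, then $\zeta$ is absent and \eqref{zeta} is just \eqref{eta}.

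\textbf{Step 4. Masses.} Subtract the identities \eqref{dil}. Both masses tend to $8\pi\beta_j$, so
\begin{align*}
(2\beta_j+o(1))\,\nu(B_j)={}&\int_{B_j}x\cdot\nabla\psi_j^*\dd\nu+\int_{B_j}x\cdot\nabla(\tilde\psi_j-\psi_j^*)\dd\nu\\
&+\int_{B_j}x\cdot\nabla\eta_j\dd\sigma+O(\ep^{2\beta})\\
={}&\int_{B_j}x\cdot\nabla\psi_j^*\dd\nu+O(\ep A)+o(\ep^2),
\end{align*}
by (iii), \eqref{zeta} and \eqref{moments}. Summing absolute values and using \eqref{numoments}, we find $A\le C\ep^2+C\ep A$. Hence $A=O(\ep^2)$, which with \eqref{zeta} proves \eqref{concl1}. The error $O(\ep A)$ is now $o(\ep^2)$. So \eqref{concl2} follows from the last display, \eqref{numoments} and $\nu(M_0)=O(\ep^{2\beta})$.
\end{proof}

\section{The difference of two bubbling sequences}\label{diff}

Let $u=u_k^{(1)}$ and $\tilde u=u_k^{(2)}$ correspond to the two sequences in the theorems. A tilde marks all quantities attached to $\tilde u$. We first compare each solution with $\sigma_*$. This recovers the leading term in the expansion of $\rho-\rho_*$ due to Chen and Lin \cite{chen-lin}.

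\begin{lem}\label{scales}
For every $j$ we have $\tilde\ep_j/\ep_j\to1$ and $\|\nabla(\tilde\psi_j-\psi_j^*)\|_{L^\infty(B_j)}=o(\ep)$. Moreover $S=\sum_{j\le t}\kappa_j\ep_j^2$ satisfies $|S|\asymp\ep^2$.
\end{lem}

\begin{proof}
Proposition \ref{compare} applies to $(a,\sigma)$ and $(0,\sigma_*)$, with $\delta=1$ and $w_j=V_j$. It gives
\begin{equation}\label{single}
\|\nabla(\psi_j-\psi_j^*)\|_{\infty}=o(\ep),\qquad m_j=8\pi\beta_j+O(\ep^2),\qquad\rho-\rho_*=\frac{IS}{4\beta}+o(\ep^2).
\end{equation}
At $x=0$, formula \eqref{local} reads
\[
\log\big(8\beta_j^2\ep_j^{-2\beta_j}\big)=c+\psi_j(0)-\frac{m_j}{2\pi}\log\ep_j-\frac1{2\pi}\int_{\R^2}\hat\sigma_j\log|y|\dd y .
\]
The integral tends to $0$ by \eqref{basic} and \eqref{integrals}, and $\frac{m_j}{2\pi}\log\ep_j=4\beta_j\log\ep_j+o(1)$. Hence
\begin{equation}\label{match}
8\beta_j^2\ep_j^{2\beta_j}=e^{c+\psi_j^*(0)+o(1)} .
\end{equation}
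By \eqref{psi0} and \eqref{L}, $S=(e^c/8\beta^2)^{1/\beta}(L(\mathbf p)+o(1))$. Therefore $|S|\asymp e^{c/\beta}\asymp\ep^2$, and
\[
(\rho-\rho_*)e^{-c/\beta}\to\frac{I\,L(\mathbf p)}{4\beta(8\beta^2)^{1/\beta}}\ne0 .
\]
All of this also holds for $\tilde u$, with the same $\rho$. So $c-\tilde c\to0$, and \eqref{match} gives $\tilde\ep_j/\ep_j\to1$. The estimate for $\tilde\psi_j$ is then the first part of \eqref{single} for $\tilde u$.
\end{proof}

We measure the distance between the two solutions by
\[
\delta=\|U-\tilde U\|_{L^\infty(M)}+\frac{|a-\tilde a|}\ep .
\]
If $\delta=0$, then $u=\tilde u$, and so $v_k^{(1)}=v_k^{(2)}$. Suppose, for a contradiction, that $\delta>0$ along a subsequence, and put
\[
\xi=\frac{U-\tilde U}\delta,\qquad\nu=\frac{\sigma-\tilde\sigma}\delta .
\]
Then $|\xi|\le1$, $|a-\tilde a|\le\ep\delta$ and $\nu(M)=0$.

\begin{lem}\label{limits}
We have $|\nu|\le C\sigma$. Along a further subsequence there are constants $b_j$ such that $\xi(\ep_jy)\to b_jZ_j(y)$ locally uniformly and $\hat\nu_j\to b_jV_jZ_j$ pointwise on $\R^2\setminus\{0\}$, for every $j$.
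\end{lem}

\begin{proof}
Since $\Phi_a$ is the identity near the sources, the logarithm of $\Phi_a^*(H\dd\mu)/(H\dd\mu)$ is Lipschitz in $a$, uniformly on $M$. Thus $\log(\sigma/\tilde\sigma)=\delta(\xi+O(\ep))$. By the mean value theorem,
\begin{equation}\label{mvt}
\nu=(\xi+O(\ep))\,\Theta
\end{equation}
for a density $\Theta$ between $\sigma$ and $\tilde\sigma$. By \eqref{basic} and Lemma \ref{scales}, $\Theta\le C\sigma$ and $\hat\Theta_j\to V_j$. In particular $|\nu|\le C\sigma$.

In $B_j$ we have $-\Delta U=\sigma-\rho e^{\phi_j(a_j+x)}$. So $\xi_j(y)=\xi(\ep_jy)$ satisfies
\[
-\Delta\xi_j=(\xi_j+O(\ep))\,\hat\Theta_j+O(\ep\ep_j^2),\qquad|\xi_j|\le1 .
\]
The right side is bounded in $L^p_{\rm loc}$, and in $L^\infty$ if $j>\tau$. By elliptic estimates a subsequence converges locally uniformly to a bounded solution of $\Delta\xi+V_j\xi=0$. For $j>\tau$ the convergence is in $C^1_{\rm loc}$, and $\nabla\xi_j(0)=0$ because both $U$ and $\tilde U$ have a local maximum at $0$. Lemma \ref{kernel} and \eqref{mvt} finish the proof.
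\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{proofs}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Lemmas \ref{scales} and \ref{limits}, Proposition \ref{compare} applies to the two solutions, with $w_j=b_jV_jZ_j$. It gives $|a-\tilde a|=o(\ep\delta)$. In view of the definition of $\delta$, of $\nu(M)=0$ and of \eqref{integrals}, its conclusions become
\begin{equation}\label{three}
\|\xi\|_{L^\infty(M)}\to1,\qquad\nu(B_j)=O(\ep^2),\qquad\sum_{j\le t}\kappa_j\ep_j^2b_j=o(\ep^2).
\end{equation}
We show that the last two statements contradict the first.

The derivative $\partial_aG(\Phi_ax,\Phi_ay)$ is bounded uniformly in $x\ne y$. This is clear away from the diagonal, and near it follows from $|\chi(x)-\chi(y)|\le C|x-y|$. So subtracting the two formulas \eqref{green2} gives
\[
\xi(x)=\gamma+\int_MG(\Phi_{\tilde a}x,\Phi_{\tilde a}y)\dd\nu(y)+O(\ep),\qquad\gamma=\frac{c-\tilde c}\delta .
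\]
The integral over $M_0$ is $O(\ep^{2\beta})$, since $H\in L^p$. On $B_j$, a kernel that is uniformly bounded and Lipschitz in $y$ contributes $O(|\nu(B_j)|+\int_{B_j}|y|\dd|\nu|)=O(\ep)$. Only the logarithm in \eqref{split}, for $x\in2B_j$, remains. In it we may replace $|x-y|$ by $|x-y|/(\ep_j+|x|)$, because $\nu(B_j)\log\ep_j\to0$. Hence, uniformly,
\begin{equation}\label{rep}
\begin{aligned}
\xi&=\gamma+o(1)&&\text{in }M\setminus\textstyle\bigcup_j2B_j,\\
\xi(\ep_jz)&=\gamma-\frac1{2\pi}\int_{\R^2}\log\frac{|z-y|}{1+|z|}\,\hat\nu_j(y)\dd y+o(1)&&\text{for }\ep_jz\in2B_j .
\end{aligned}
\end{equation}

Take $z=0$. Lemma \ref{limits}, dominated convergence and \eqref{integrals} give $b_j=\gamma+2b_j+o(1)$. Thus all $b_j$ have a common value $b$, and $\gamma\to-b$. The last statement in \eqref{three} now reads $bS=o(\ep^2)$, so $b=0$ by Lemma \ref{scales}.

Consequently $\gamma\to0$, and $\hat\nu_j\to0$ pointwise with $|\hat\nu_j|\le CV_j$. The inequalities $|z-y|\le(1+|z|)(1+|y|)$ and $1+|z|\le(2+|y|)\max\{1,|z-y|\}$ give
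\[
\Big|\log\frac{|z-y|}{1+|z|}\Big|\le\log(2+|y|)+\log^+\frac1{|z-y|}.
\]
By H\"older's inequality, the integral in \eqref{rep} is bounded, for all $z$, by
\[
\int_{\R^2}\log(2+|y|)\,|\hat\nu_j|\dd y+C\|\hat\nu_j\|_{L^p(\R^2)} .
\]
This tends to $0$ by dominated convergence. So $\|\xi\|_{L^\infty(M)}\to0$, contradicting \eqref{three}. Hence $\delta=0$ for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Now $-\Delta u=He^u$ in $\Omega$ and $u=c$ on $\partial\Omega$, so \eqref{green} holds with $G_\Omega$. It shows that $u-c$ is uniformly bounded on compact subsets of $\overline\Omega\setminus P$. In particular $u$ has bounded oscillation on small circles around the $p_j$, and the local estimate of Theorem \ref{thmA} applies. Evaluating it on these circles gives $c+\lambda_j=O(1)$, so all of Theorem \ref{thmA} holds with $\overline\Omega$ for $M$.

Since $K=0$ and $G_\Omega$ is harmonic off its pole, \eqref{psi0} holds with $\kappa_j=\Delta\log h(p_j)$. The term $\rho e^{\phi_j}$ in the proof of Lemma \ref{limits} is absent. The Green's function is differentiated only at points of the discs $\{|x|\le4r\}$, which we take inside $\Omega$, so the bounds on it remain valid. The rest of the proof is unchanged.
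\end{proof}

\end{document}
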